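\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Numerical Triviality and Pullbacks in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f: X \to Z$ be a fibration of projective varieties in any characteristic, with $Z$ smooth or $f$ flat. We prove that an almost nef class of any codimension that vanishes on the subvarieties contracted by $f$ is a pullback from $Z$. This extends a theorem of Lehmann on pseudo-effective divisors. We also characterize the singular bases for which the statement holds. With effective classes in place of almost nef classes it fails from codimension $2$ on, and with movable classes it fails exactly from codimension $3$ on.
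\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following problem.

\begin{ques} \label{mainquestion}
Let $f: X \to Z$ be a fibration of projective varieties. Let $\alpha \in N^{p}(X)$ be a numerical class of codimension $p$ that is \emph{$f$-numerically trivial}, meaning that $\alpha \cdot V = 0$ for every $p$-dimensional subvariety $V$ with $\dim f(V) < p$. What positivity of $\alpha$ forces it to be a pullback from $Z$?
\end{ques}

Here a fibration is a surjective morphism whose generic fiber is geometrically irreducible. When $X$ is normal, every surjective morphism with connected fibers is a fibration. Lehmann \cite[Theorem 1.2]{lehmann} answered the question for divisors on normal complex varieties with $Z$ $\QQ$-factorial: pseudo-effectiveness is enough. Some positivity is needed already for a product of two elliptic curves.

We answer the question in every codimension and every characteristic. Extending the terminology of \cite{dps}, we call $\alpha$ \emph{almost nef} if $\alpha \cdot V \geq 0$ for all $p$-dimensional subvarieties $V$ not contained in some fixed countable union of proper closed subsets. Pseudo-effective divisors are almost nef, and the converse is the main theorem of \cite{bdpp}. In higher codimension the almost nef classes include all nef classes. On smooth complex varieties they also include the classes that stay pseudo-effective on every smooth birational model (Lemma \ref{birpsef}).

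\begin{thrm} \label{main}
Let $f: X \to Z$ be a fibration of projective varieties and let $\alpha \in N^{p}(X)$ be almost nef and $f$-numerically trivial. Assume one of the following:
\begin{enumerate}
\item $Z$ is smooth.
\item $f$ is flat.
\item $p=1$, $Z$ is normal, and either $Z$ is $\QQ$-factorial or the characteristic is $0$ and $Z$ has rational singularities.
\end{enumerate}
Then $\alpha = f^{*}\beta$ for a unique $\beta \in N^{p}(Z)$. The class $\beta$ is almost nef, and it is nef if $\alpha$ is nef.
\end{thrm}

Lehmann's theorem is contained in case (3). Nothing is assumed about the singularities of $X$, nor about those of $Z$ in case (2). If $H$ is ample on $Z$, every class in $N^{p}(Z)$ becomes nef after adding a multiple of $H^{p}$. So the theorem describes $f^{*}N^{p}(Z)$ exactly: it consists of the $f$-numerically trivial classes $\alpha$ such that $\alpha + mf^{*}H^{p}$ is almost nef for some $m$.

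Over an arbitrary base, $\alpha$ becomes a pullback on any flattening of $f$ (Corollary \ref{flattened}). This leads to the optimal hypothesis on $Z$.

\begin{thrm} \label{criterion}
For a projective variety $Z$ and an integer $p$, the following are equivalent.
\begin{enumerate}
\item For every fibration $f: X \to Z$, every almost nef $f$-numerically trivial class in $N^{p}(X)$ is a pullback.
\item For every birational morphism $\mu: Z' \to Z$ of projective varieties, the kernel of $\mu_{*}: N_{p}(Z') \to N_{p}(Z)$ is spanned by subvarieties contracted by $\mu$.
\end{enumerate}
\end{thrm}

Lehmann also treats divisors that are trivial only on a general fiber \cite[Theorem 1.3]{lehmann}. For nef classes, his result extends to every codimension and requires the vanishing of a single intersection number. For almost nef classes we prove an upper bound by a pullback; when $p=1$ this is less precise than his statement about divisorial Zariski decompositions.

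\begin{thrm} \label{general}
Let $f: X \to Z$ be a fibration of projective varieties of relative dimension $e \geq 1$, and let $1 \leq p \leq d = \dim Z$. Let $A$ and $H$ be ample divisors on $X$ and $Z$, and let $\alpha \in N^{p}(X)$.
\begin{enumerate}
\item Suppose that $\alpha$ is nef and $\alpha \cdot f^{*}H^{d-p+1} \cdot A^{e-1} = 0$. Then for every flattening $f': X' \to Z'$ of $f$, the pullback of $\alpha$ to $X'$ is the pullback of a nef class on $Z'$.
\item Suppose that $\alpha$ is almost nef. Then $\alpha$ vanishes on all contracted $p$-dimensional subvarieties through a very general point if and only if $mf^{*}H^{p} - \alpha$ is almost nef for some $m$.
\end{enumerate}
\end{thrm}

The most literal extension of Lehmann's theorem would keep the hypothesis that $\alpha$ is pseudo-effective. That statement is false, even for movable classes, and we find the codimension where it breaks down.

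\begin{thrm} \label{psef}
Consider fibrations $f: X \to Z$ of smooth complex projective varieties and $f$-numerically trivial classes $\alpha \in N^{p}(X)$.
\begin{enumerate}
\item For every $p \geq 2$ there is an example where $\alpha$ is effective and is not a pullback. For every $p \geq 3$ there is one where $\alpha$ is movable and is not a pullback.
\item Let $p=2$. Then $\alpha$ is a pullback if it is movable, or if it is pseudo-effective and a general fiber $F$ satisfies $H^{1}(F,\OO_{F}) = 0$.
\end{enumerate}
\end{thrm}

For pseudo-effective classes with $p \geq 3$, we do not know whether it suffices to assume $H^{i}(F,\OO_{F}) = 0$ for $0<i<p$.

The closest earlier work in higher codimension is that of Fulger and Lehmann on the conjectures of Debarre, Jiang, and Voisin \cite{djv}. By \cite{flkernels}, no positivity is needed in Question \ref{mainquestion} when $Z$ is smooth and every fiber has $\CH_{0} \otimes \QQ = \QQ$. Condition (2) of Theorem \ref{criterion} is their ``GK property'' for birational maps. In \cite[\S 6]{flfaces} they show over $\CC$ that a movable class with $\alpha \cdot f^{*}H^{d-p+1} = 0$ is the pushforward of a pullback on a flattening. That result does not cover nef classes, which need not be pseudo-effective \cite{delv}, and by Theorem \ref{psef} it cannot be improved to a pullback from $Z$. For divisors, Zhang \cite{zhang} has recently proved a descent theorem for relatively nef divisors building on \cite{lehmann}.

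\subsection{Outline}
The proof in \cite{lehmann} cuts down to surfaces and uses the Zariski decomposition. We work instead with zero-cycles. Let $\eta$ be the generic point of a $p$-dimensional subvariety of $Z$. An $f$-numerically trivial class defines a homomorphism $\CH_{0}(X_{\eta}) \to \RR$, and almost nefness makes it non-negative on most points. Riemann--Roch on a curve in $X_{\eta}$ then forces it to be a multiple of the degree. It remains to recognize this multiple as an intersection number on $Z$.

Section \ref{prelimsection} collects facts about general position, almost nef classes, and flat morphisms. Section \ref{zerosection} contains the argument with zero-cycles. Theorems \ref{main} and \ref{criterion} are proved in Section \ref{everysection}, Theorem \ref{general} in Section \ref{generalsection}, and Theorem \ref{psef} in Section \ref{psefsection}.

\section{Preliminaries} \label{prelimsection}

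The ground field $k$ is algebraically closed of arbitrary characteristic. We assume that it is uncountable; Remark \ref{countable} removes this assumption from Theorem \ref{main}. Varieties are integral and, apart from parameter spaces, projective.

\subsection{Notation}

We follow the conventions of \cite[Chapter 19]{fulton} and \cite[\S 2]{flcones}. The space $N_{p}(X)$ consists of real $p$-cycles modulo those of degree zero against all weight $p$ polynomials in Chern classes of vector bundles. It is finite dimensional, and its dual $N^{p}(X)$ is spanned by such polynomials. Thus $N^{1}(X)$ is the space of $\RR$-Cartier divisors modulo numerical equivalence, and $N^{p}(X) = N_{\dim X - p}(X)$ when $X$ is smooth. A class in $N^{p}(X)$ is nef if it is non-negative on all $p$-dimensional subvarieties. The movable cone is the closed cone generated by general members of irreducible families covering $X$. If $\pi$ is a surjective morphism, then $\pi_{*}$ is surjective, $\pi^{*}$ is injective, and $\pi^{*}\alpha$ is nef if and only if $\alpha$ is nef.

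Given a fibration $f: X \to Z$, we use the following notation.
\begin{itemize}
\item $d = \dim Z$ and $e = \dim X - d$.
\item $A$ and $H$ are very ample divisors on $X$ and $Z$.
\item $Z^{\circ} \subset Z$ is a dense open set over which $f$ is flat with geometrically irreducible fibers, and $\delta$ is the $A$-degree of these fibers.
\end{itemize}
A subvariety $V \subset X$ is \emph{contracted} if $\dim f(V) < \dim V$. A \emph{flattening} of $f$ is given by a birational morphism $\mu: Z' \to Z$ such that the main component $X'$ of $X \times_{Z} Z'$ is flat over $Z'$. Flattenings exist by \cite{raynaud}. We write $f': X' \to Z'$ for the induced fibration and $\phi: X' \to X$ for the induced birational morphism.

\subsection{General position}

A subset of an irreducible scheme is \emph{meager} if it is a countable union of proper closed subsets. An irreducible scheme of finite type over an uncountable field has closed points outside any meager set.

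\begin{lem} \label{kleiman}
Let $Y$ be an irreducible scheme of finite type over $k$ and let $B \subset Y$ be meager. Let $g: Y \to G$ be a morphism to a product of Grassmannians, and let $\Omega \subset G$ be a subvariety of codimension $c$. Then every component of the preimage of a very general translate of $\Omega$ has codimension $c$ and is not contained in $B$.
\end{lem}

\begin{proof}
The dimension statement of \cite[Theorem 2]{kleiman} holds in any characteristic. Apply it to $Y_{\mathrm{red}}$ and to each component of the closed sets making up $B$.
\end{proof}

\begin{lem} \label{span}
Let $B$ be a meager subset of a variety $X$. Then $N_{p}(X)$ is spanned by subvarieties not contained in $B$.
\end{lem}

\begin{proof}
By pushing forward from an alteration \cite{dejong}, we may assume that $X$ is smooth. Every vector bundle is globally generated after an ample twist, so $N_{p}(X)$ is spanned by monomials in Chern classes of globally generated bundles. Such a monomial is the pullback of a product of Schubert varieties under a morphism to a product of Grassmannians. Now apply Lemma \ref{kleiman}.
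\end{proof}

\subsection{Almost nef classes}

\begin{defn}
A class $\alpha \in N^{p}(X)$ is \emph{almost nef} if there is a meager set $B \subset X$ such that $\alpha \cdot V \geq 0$ for every $p$-dimensional subvariety $V \not\subset B$. We then say that $\alpha$ is \emph{nef outside $B$}.
\end{defn}

\begin{lem} \label{basic}
Let $X$ be a variety and let $\alpha \in N^{p}(X)$.
\begin{enumerate}
\item Pseudo-effective $\RR$-Cartier divisors on $X$ are almost nef.
\item Let $\pi: X' \to X$ be a surjective morphism of varieties. Then $\alpha$ is almost nef if and only if $\pi^{*}\alpha$ is.
\item If $M$ is a big and nef Cartier divisor, then $mM^{p} + \alpha$ is almost nef for $m \gg 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A limit of classes of effective $\RR$-Cartier divisors $D_{i}$ is nef outside $\bigcup \Supp(D_{i})$.

(2) If $\alpha$ is nef outside $B$, then $\pi^{*}\alpha$ is nef outside $\pi^{-1}B$. Conversely, suppose that $\pi^{*}\alpha$ is nef outside an increasing union $\bigcup B_{i}'$ of proper closed sets. Let $B_{i} \subsetneq X$ be the closure of $X \setminus \pi(X' \setminus B_{i}')$, and let $V \not\subset \bigcup B_{i}$ be $p$-dimensional. Some component of the fiber over the generic point of $V$ lies in no $B_{i}'$, so it has a closed point outside $\bigcup B_{i}'$. The closure of this point is generically finite over $V$. Hence $\alpha \cdot V \geq 0$.

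(3) For $A$ ample, $A^{p}$ lies in the interior of the nef cone \cite[Theorem 1.3]{flcones}, so $cA^{p} + \alpha$ is nef for some $c>0$. Write $aM \sim A + E$ with $a>0$ and $E$ an effective Cartier divisor. Then $(aM)^{p} - A^{p} = E \cdot \sum_{i} (aM)^{i} A^{p-1-i}$ is nef outside $\Supp(E)$.
\end{proof}

The next lemma is not needed for the proofs. It shows that Theorem \ref{main} applies to the pseudo-effective Cartier $b$-classes of \cite{df}.

\begin{lem} \label{birpsef}
Let $X$ be a smooth variety in characteristic $0$ and let $\alpha \in N^{p}(X)$. If $\pi^{*}\alpha$ is pseudo-effective for every birational morphism $\pi: X' \to X$ with $X'$ smooth, then $\alpha$ is almost nef.
\end{lem}

\begin{proof}
The $p$-dimensional subvarieties of $X$ are the members of countably many flat families $U \subset T \times X$ with $T$ integral. Outside a meager set, only the families with $U$ dominating $X$ occur. For such a family choose $\pi$ so that the strict transform $U' \subset T \times X'$ is flat over $X'$. A given codimension $p$ subvariety of $X'$ then meets $U'_{t}$ in a finite set for general $t$. So the class of a general $U'_{t}$ is non-negative on pseudo-effective classes, and $\alpha \cdot U_{t} = \pi^{*}\alpha \cdot U'_{t} \geq 0$. The number $\alpha \cdot U_{t}$ does not depend on $t$.
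\end{proof}

\subsection{Flat morphisms}

The following lemma says that flat pullback respects numerical equivalence. For normal varieties see Dang \cite[\S 2 and Appendix A]{dang}. We include a proof that does not need normality.

\begin{lem} \label{flatpush}
Let $f: X \to Z$ be a flat morphism of varieties of relative dimension $e$, and let $\gamma \in N^{q+e}(X)$. There is a class $f_{*}\gamma \in N^{q}(Z)$ such that $f_{*}\gamma \cdot S = \gamma \cdot [f^{-1}S]$ for every $q$-dimensional subvariety $S \subset Z$.
\end{lem}

\begin{proof}
Let $K^{0}$ denote the Grothendieck group of vector bundles. The Adams operations satisfy $\ch(\psi^{j}E) = \sum_{i} j^{i}\ch_{i}(E)$, so each $\ch_{i}(E)$ is the total Chern character of an element of $K^{0}(X)_{\QQ}$. Since $\ch$ is multiplicative, there is a $\xi \in K^{0}(X)_{\RR}$ such that $\ch(\xi)$ is homogeneous of degree $q+e$ and represents $\gamma$.

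As $f$ is flat and $Z$ is projective, $Rf_{*}$ takes vector bundles to bounded complexes of vector bundles. Set $\zeta = Rf_{*}\xi \in K^{0}(Z)_{\RR}$. For every subvariety $S \subset Z$ the projection formula gives $\chi(Z,\zeta \otimes \OO_{S}) = \chi(X,\xi \otimes \OO_{f^{-1}S})$. By the Riemann--Roch theorem for singular schemes \cite[Theorem 18.3]{fulton}, this reads
\begin{equation*}
\deg \big( \ch(\zeta) \cap ([S] + \cdots) \big) = \deg \big( \ch(\xi) \cap ([f^{-1}S] + \cdots) \big),
\end{equation*}
where the dots are cycles of smaller dimension. The right side vanishes if $\dim S < q$. By induction on $i$, the class $\ch_{i}(\zeta)$ is therefore numerically trivial for $i<q$. Taking $\dim S = q$ shows that $f_{*}\gamma = \ch_{q}(\zeta)$ has the required property.
\end{proof}

\section{Zero-Cycles on the Fibers} \label{zerosection}

All of our use of positivity in Theorem \ref{main} goes through the following lemma.

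\begin{lem} \label{zerocycles}
Let $Y$ be an irreducible projective scheme over an uncountable field $K$ and let $B \subset Y$ be meager. Let $h: \CH_{0}(Y) \to \RR$ be a homomorphism with $h(y) \geq 0$ for every closed point $y \notin B$. Then $h$ is a multiple of the degree.
\end{lem}

\begin{proof}
We may assume that $\dim Y>0$. Fix a closed point $y_{0} \notin B$ and let $y$ be any closed point. There is an integral curve in $Y$ through $y_{0}$ and $y$. To find one, lift both points to one component of $Y_{\overline{K}}$, join them by an irreducible curve \cite[\S 6]{mumford}, and take the image. Let $\nu: C \to Y$ be the normalization of this curve. Then $C$ is a regular projective curve over $K$, and $\nu^{-1}B$ is a countable set of closed points because $y_{0} \notin B$.

Choose points $c_{0}, c \in C$ above $y_{0}, y$ and set
\begin{equation*}
D = (\deg c_{0})\, c - (\deg c)\, c_{0},
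\end{equation*}
a divisor of degree $0$. By Riemann--Roch there is a divisor $P$ on $C$ such that every divisor of degree $\deg P$ is basepoint free. In particular $P + mD$ is basepoint free for all $m \in \mathbb{Z}$. A finite dimensional $K$-vector space is not a countable union of proper subspaces, so $P+mD$ is linearly equivalent to an effective divisor disjoint from $\nu^{-1}B$. Therefore
\begin{equation*}
h(\nu_{*}P) + m\,h(\nu_{*}D) \geq 0 \qquad \textrm{for all } m \in \mathbb{Z}.
\end{equation*}
It follows that $h(\nu_{*}D) = 0$. Since $\nu_{*}c = (\deg c/\deg y)\,y$ and similarly for $c_{0}$, we get $h(y)/\deg y = h(y_{0})/\deg y_{0}$.
\end{proof}

\begin{prop} \label{key}
Let $f: X \to Z$ be a fibration. Let $\alpha \in N^{p}(X)$ be $f$-numerically trivial and nef outside a meager set $B \supset f^{-1}(Z \setminus Z^{\circ})$. Let $V \not\subset B$ be a $p$-dimensional subvariety that is not contracted, and let $\eta$ be the generic point of $S = f(V)$. If $W \in \CH_{p+e}(f^{-1}S)$ restricts to the fundamental class of the fiber $X_{\eta}$, then
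\begin{equation*}
\alpha \cdot V = \frac{\deg(V/S)}{\delta} \; \alpha \cdot A^{e} \cdot W.
\end{equation*}
\end{prop}

\begin{proof}
The closure $\overline{y} \subset X$ of a closed point $y \in X_{\eta}$ has dimension $p$. Define a homomorphism $h$ on zero-cycles of $X_{\eta}$ by $h(y) = \alpha \cdot \overline{y}$. A $p$-dimensional subvariety of $f^{-1}S$ that does not dominate $S$ is contracted. Hence
\begin{equation*} \label{restrict} \tag{$\dagger$}
\alpha \cdot \Gamma = h(\Gamma|_{X_{\eta}}) \qquad \textrm{for every $p$-cycle $\Gamma$ on $f^{-1}S$.}
\end{equation*}
The divisor of a rational function on a curve in $X_{\eta}$ is the restriction of the divisor of the same function on the closure of the curve. So \eqref{restrict} shows that $h$ factors through $\CH_{0}(X_{\eta})$.

The generic point of $V$ is a closed point of $X_{\eta}$ outside $B$. Thus $\eta \in Z^{\circ}$, the fiber $X_{\eta}$ is irreducible, and $B \cap X_{\eta}$ is meager in it. By Lemma \ref{zerocycles}, $h = c \cdot \deg$ for some constant $c$. Now \eqref{restrict} gives $\alpha \cdot V = c \deg(V/S)$ and $\alpha \cdot A^{e} \cdot W = c \deg(A^{e} \cap [X_{\eta}]) = c\,\delta$.
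\end{proof}

\section{Numerical Triviality on Every Contracted Subvariety} \label{everysection}

This section proves Theorems \ref{main} and \ref{criterion}. A standard example shows that some hypothesis is needed when $f$ is not flat.

\begin{exmple}
Let $E = \{ g_{3} = 0 \}$ be a smooth complex plane cubic. Let $\{ g_{4} = 0 \}$ be a quartic meeting it in distinct points $q_{1},\ldots,q_{12}$ with $q_{1}-q_{2}$ not torsion. Blow up these points to obtain $X$, with exceptional curves $E_{i}$. Contracting the strict transform of $E$ gives a morphism $f$ to the normal quartic surface $Z = \{ x_{0}g_{3} + g_{4} = 0 \} \subset \PP^{3}$. For $m \gg 0$ the divisor $E_{1} - E_{2} + mf^{*}H$ is big and $f$-numerically trivial. No positive multiple of it restricts to the trivial bundle on $E$. As numerical and linear equivalence agree on $X$, it is not numerically a pullback.
\end{exmple}

\begin{proof}[Proof of Theorem \ref{main} in cases (1) and (2)]
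In all three cases, the uniqueness and positivity of $\beta$ follow from the surjectivity of $f$ and Lemma \ref{basic} (2). If $p>d$ then every $p$-dimensional subvariety is contracted and $\alpha = 0$, so assume $p \leq d$.

We first construct a class $\beta \in N^{p}(Z)$ and, for each $p$-dimensional subvariety $S$ meeting $Z^{\circ}$, a class $W_{S} \in \CH_{p+e}(f^{-1}S)$ that restricts to the fundamental class of the generic fiber over $S$ and satisfies
\begin{equation*} \label{betadef} \tag{$*$}
\delta \, \beta \cdot S = \alpha \cdot A^{e} \cdot W_{S}.
\end{equation*}
If $f$ is flat, take $W_{S} = [f^{-1}S]$ and $\beta = \delta^{-1}f_{*}(\alpha \cdot A^{e})$ as in Lemma \ref{flatpush}. If $Z$ is smooth, take
\begin{equation*}
\beta = \delta^{-1}f_{*}(\alpha \cdot A^{e} \cap [X]) \in N_{d-p}(Z) = N^{p}(Z),
\end{equation*}
and let $W_{S}$ be the refined product $[X] \cdot_{f} [S]$ of \cite[\S 8.1]{fulton}. Over $Z^{\circ}$ this product is the flat pullback of $[S]$. Equation \eqref{betadef} holds by the projection formula and the compatibility of refined products with Chern classes.

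Choose $B$ as in Proposition \ref{key} and let $V \not\subset B$ have dimension $p$. If $V$ is contracted, then $\alpha \cdot V = 0 = f^{*}\beta \cdot V$. Otherwise set $S = f(V)$. By Proposition \ref{key} and \eqref{betadef},
\begin{equation*}
\alpha \cdot V = \deg(V/S) \, \beta \cdot S = f^{*}\beta \cdot V.
\end{equation*}
These subvarieties span $N_{p}(X)$ by Lemma \ref{span}, so $\alpha = f^{*}\beta$.
\end{proof}

\begin{cor} \label{flattened}
Let $f: X \to Z$ be any fibration and let $\alpha \in N^{p}(X)$ be almost nef and $f$-numerically trivial. For every flattening of $f$ there is a $\mu$-numerically trivial class $\beta' \in N^{p}(Z')$ with $\phi^{*}\alpha = f'^{*}\beta'$. If $\beta' = \mu^{*}\beta$, then $\alpha = f^{*}\beta$.
\end{cor}

\begin{proof}
The class $\phi^{*}\alpha$ is almost nef and numerically trivial for $f \circ \phi = \mu \circ f'$. In particular it is $f'$-numerically trivial, so case (2) of Theorem \ref{main} gives $\beta'$. A subvariety of $Z'$ contracted by $\mu$ is the image of a subvariety of $X'$ of the same dimension, which is contracted by $\mu \circ f'$. Hence $\beta'$ is $\mu$-numerically trivial. The last statement holds because $\phi^{*}$ is injective.
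\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By duality, (2) says that for every birational $\mu: Z' \to Z$, each $\mu$-numerically trivial class $\gamma \in N^{p}(Z')$ is a pullback. This implies (1) by Corollary \ref{flattened}. Conversely, given such a $\gamma$, the class $\gamma + m\mu^{*}H^{p}$ is almost nef for $m \gg 0$ by Lemma \ref{basic} (3). Applying (1) to the fibration $\mu$ shows that $\gamma$ is a pullback.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (3)]
By Corollary \ref{flattened} it is enough to show that a $\mu$-numerically trivial class in $N^{1}(Z')$ is a pullback. We may replace $Z'$ by its normalization, and in characteristic $0$ by a resolution. The $\mu$-numerically trivial classes form a rational subspace, so it suffices to treat a $\QQ$-Cartier divisor $D'$.

The Weil divisor $D = \mu_{*}D'$ is $\QQ$-Cartier. This is clear if $Z$ is $\QQ$-factorial. If $Z$ has rational singularities, it is \cite[Theorem 5.11]{bdffu}: on such a variety the pushforward of a relatively numerically trivial $\QQ$-divisor from a resolution is $\QQ$-Cartier. Now $D' - \mu^{*}D$ is exceptional and $\mu$-numerically trivial, so it is zero by the negativity lemma.
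\end{proof}

\begin{rmk} \label{countable}
Over a countable algebraically closed field, call a class almost nef if it becomes so over an uncountable algebraically closed extension. Cycles and bundles over the extension specialize to the ground field, and an effective cycle $V$ is contracted exactly when $f^{*}H^{p} \cdot V = 0$. So the extension does not change the spaces $N^{p}$, nefness, or $f$-numerical triviality, and it preserves pseudo-effective divisors. Hence cases (1) and (2) of Theorem \ref{main} hold over every algebraically closed field. Case (3) follows from case (2) as above.
\end{rmk}

\section{Numerical Triviality on a General Contracted Subvariety} \label{generalsection}

We now turn to Theorem \ref{general}. Its first part does not extend to almost nef classes, as one sees from \cite[Example 5.1]{lehmann}: a component of a reducible fiber of a fibered surface is not a pullback on any model.

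For the second part we need a relative inequality of Siu type; compare \cite{dang}. The proof is a fiberwise version of the cone construction in Chow's moving lemma.

\begin{prop} \label{siu}
Let $f: X \to Z$ be a flat fibration with $e \geq 1$, and let $\alpha \in N^{p}(X)$ be almost nef. Then the class
\begin{equation*}
\sum_{i=0}^{\min(e,p)} A^{i} \cdot f^{*}f_{*}(\alpha \cdot A^{e-i}) \; - \; \alpha
\end{equation*}
is almost nef.
\end{prop}

\begin{proof}
Let $\alpha$ be nef outside $B \supset f^{-1}(Z \setminus Z^{\circ})$, and let $V \not\subset B$ have dimension $p$. Set $Y = V \times_{Z} X$, with projections $u: Y \to V$ and $v: Y \to X$, and let $\Delta \cong V$ be the diagonal. The map $u$ is flat with irreducible generic fiber, so $Y$ is irreducible of dimension $p+e$. The set $v^{-1}B$ does not contain $\Delta$, so it is meager.

Embed $X$ in $\PP^{N}$ by $A$. For a very general linear surjection $\lambda: k^{N+1} \to k^{e+1}$, let $D \subset Y$ be the locus where the composition
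\begin{equation*}
u^{*}\OO(-A) \oplus v^{*}\OO(-A) \longrightarrow \OO_{Y}^{N+1} \stackrel{\lambda}{\longrightarrow} \OO_{Y}^{e+1}
\end{equation*}
has rank at most $1$. It contains $\Delta$. Sending two points to the line through them maps $Y \setminus \Delta$ to the Grassmannian of lines in $\PP^{N}$. The set $D \setminus \Delta$ is the preimage of the Schubert variety of lines meeting $\PP(\ker \lambda)$, which has codimension $e$. By Lemma \ref{kleiman}, $D$ has pure dimension $p$ and has no component in $v^{-1}B$.

By the Thom--Porteous formula \cite[Theorem 14.4]{fulton}, the class $\sum_{i=0}^{e} u^{*}A^{i} \cdot v^{*}A^{e-i} \cap [Y]$ is represented by a positive integral cycle with support $D$. Since $v^{*}\alpha$ is non-negative on every component of $D$,
\begin{equation*}
\alpha \cdot V = v^{*}\alpha \cdot \Delta \leq \sum_{i=0}^{e} \alpha \cdot A^{e-i} \cdot v_{*}u^{*}(A^{i} \cap [V]).
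\end{equation*}
The terms with $i>p$ vanish. We have $v_{*}u^{*} = f^{*}f_{*}$ on cycles of $V$ by \cite[Proposition 1.7]{fulton}, so for $i \leq p$ the $i$th term equals $A^{i} \cdot f^{*}f_{*}(\alpha \cdot A^{e-i}) \cdot V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
After rescaling we may assume that $A$ and $H$ are very ample.

(1) Let $A'$ and $H'$ be very ample on $X'$ and $Z'$. Choose $a>0$ so that $a\phi^{*}A - A'$ and $a\mu^{*}H - H'$ are linearly equivalent to effective Cartier divisors. The nef class $\phi^{*}\alpha$ is non-negative on the product of one effective divisor with basepoint free divisors. Replacing one factor at a time, we find
\begin{equation*}
0 \leq \phi^{*}\alpha \cdot f'^{*}H'^{\,d-p+1} \cdot A'^{\,e-1} \leq a^{d+e-p} \; \alpha \cdot f^{*}H^{d-p+1} \cdot A^{e-1} = 0.
\end{equation*}

Let $V \subset X'$ be a $p$-dimensional subvariety contracted by $f'$. For $m \gg 0$ there are $d-p+1$ members of $|mH'|$ that contain $f'(V)$ and meet in pure dimension $p-1$. By flatness their preimages meet in pure dimension $p+e-1$. Cut this intersection down to pure dimension $p$ by $e-1$ members of $|mA'|$ containing $V$. We obtain an effective cycle that has $V$ as a component and whose class is a multiple of $f'^{*}H'^{\,d-p+1} \cdot A'^{\,e-1}$. The nef class $\phi^{*}\alpha$ vanishes on this cycle, hence on $V$. So $\phi^{*}\alpha$ is $f'$-numerically trivial, and case (2) of Theorem \ref{main} applies.

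(2) If $\alpha$ and $mf^{*}H^{p} - \alpha$ are nef outside $B$, then $0 \leq \alpha \cdot V \leq 0$ for every contracted $V \not\subset B$.

Conversely, suppose that $\alpha$ vanishes on the contracted subvarieties not contained in a meager set $B$. This hypothesis passes to a flattening, and the conclusion descends from a flattening by Lemma \ref{basic} (2) and (3). So we may assume that $f$ is flat.

Set $\beta_{i} = f_{*}(\alpha \cdot A^{e-i}) \in N^{p-i}(Z)$, and fix $1 \leq i \leq \min(e,p)$. For every $(p-i)$-dimensional subvariety $S$ not contained in a suitable meager subset of $Z$, the preimage $f^{-1}S$ is irreducible and is not contained in $B$. By Lemma \ref{kleiman}, $A^{e-i} \cap [f^{-1}S]$ is then represented by contracted subvarieties not contained in $B$. Thus $\beta_{i} \cdot S = 0$, and $\beta_{i} = 0$ by Lemma \ref{span}. Proposition \ref{siu} now says that $f^{*}\beta_{0} - \alpha$ is almost nef. So is $f^{*}(mH^{p} - \beta_{0})$ for $m \gg 0$, and we add the two.
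\end{proof}

\section{Pseudo-Effective and Movable Classes} \label{psefsection}

In this section $k = \CC$. The next two examples prove Theorem \ref{psef} (1). The first uses reducible fibers in codimension $2$, a configuration familiar from the study of singularities of normal functions \cite{gg}.

\begin{exmple}
The non-integral curves of type $(2,2)$ on $Q = \PP^{1} \times \PP^{1}$ form a closed subset of dimension $6$ in $|\OO(2,2)| = \PP^{8}$. Fix a member $C_{1} + C_{2}$ with $C_{1}$ of type $(1,0)$, and let $Z \cong \PP^{2}$ be a general net containing it. The net is basepoint free and has finitely many non-integral members. The universal curve $X \subset Q \times Z$ is a $\PP^{1}$-bundle over $Q$, hence smooth, and $f: X \to Z$ is a flat fibration in curves of genus one.

Let $\alpha \in N^{2}(X)$ be the class of the component $C_{1}$ of the chosen fiber. The fibers are integral outside codimension $2$, so every contracted surface is the pullback of a curve in $Z$. Thus $\alpha$ is $f$-numerically trivial. But $\OO_{Q}(1,0)$ has degree $0$ on the nonzero class $\alpha$ and degree $2$ on a fiber. So $\alpha$ is not a multiple of the fiber class, that is, not a pullback.

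The same argument applies to the curve $C_{1} \times \{ \mathrm{pt} \}$ and the map $X \times \PP^{p-2} \to Z \times \PP^{p-2}$. This gives an effective example in each codimension $p \geq 2$.
\end{exmple}

\begin{exmple}
Let $p \geq 3$ and $d = p+1$. Choose general forms $s_{1},\ldots,s_{d}$ of degree $m>d$ on $\PP^{2}$. They have no common zero. The non-integral plane curves of degree $m$ have codimension $m-1 \geq d$, so every nonzero linear combination of the $s_{i}$ is irreducible. Set
\begin{equation*}
X = \Big\{ (x,[z_{0}:\cdots:z_{d}]) \in \PP^{2} \times \PP^{d} \; \Big| \; \sum_{i=1}^{d} z_{i}s_{i}(x) = 0 \Big\}.
\end{equation*}
This is a $\PP^{d-1}$-bundle over $\PP^{2}$. The fiber of $f: X \to \PP^{d}$ over $w = [1:0:\cdots:0]$ is $\PP^{2}$, and all other fibers are integral curves. Over a line $\ell$ through $w$ these curves are all equal to one plane curve $C_{\ell}$. The surfaces $C_{\ell} \times \ell$ cover $X$, so their class $\alpha \in N^{p}(X)$ is movable. Note that $f_{*}\alpha = 0$.

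Let $V$ be a contracted subvariety of dimension $p$. As $p \geq 3$, it does not lie in the fiber over $w$. So $S = f(V)$ has dimension $p-1$, and $V$ is the only component of $f^{-1}S$ of dimension at least $p$. Hence $[V] = f^{*}[S]$ and $\alpha \cdot V = f_{*}\alpha \cdot S = 0$. Thus $\alpha$ is $f$-numerically trivial.

Let $L$ and $H$ be the hyperplane classes of $\PP^{2}$ and $\PP^{d}$. Then $L^{2} \cdot \alpha = 0$ while $L^{2} \cdot f^{*}H^{p} = 1$. Since $\alpha \neq 0$, it is not a pullback.
\end{exmple}

For codimension $2$ we use the decomposition theorem; see \cite{bbd}, \cite{saito}, and the survey \cite{dcm}. We normalize an intersection complex $I$ on a variety $S$ so that it is generically a local system in degree $0$. We need the following forms of the Lefschetz hyperplane theorem and the cosupport condition, for $r \geq 1$.
\begin{itemize}
\item[(L)] If $S' \subset S$ is a general linear section of dimension $r$, then $I|_{S'}$ is an intersection complex and $H^{m}(S,I) \to H^{m}(S',I)$ is injective for $m \leq r$.
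\item[(C)] If $W \subset S$ is closed of codimension at least $r$, then $H^{m}(S,I) \to H^{m}(S \setminus W,I)$ is injective for $m \leq r$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{psef} (2)]
If $d \leq 1$ then $\alpha = 0$. If $e=0$ then $f$ is birational, and the result follows from Theorems \ref{main} and \ref{criterion}. So assume $d \geq 2$ and $e \geq 1$. The class $f^{*}H^{d-1} \cdot A^{e-1}$ is represented by contracted surfaces, hence
\begin{equation*} \label{vanish} \tag{$**$}
\alpha \cdot f^{*}H^{d-1} \cdot A^{e-1} = 0.
\end{equation*}

Numerical and homological equivalence agree in codimension $2$ on smooth complex projective varieties \cite{lieberman}, so we regard $N^{2}(X)$ as a subspace of $H^{4}(X,\RR)$. Choose a decomposition
\begin{equation*}
Rf_{*}\QQ_{X} \cong \bigoplus_{S,j} I_{S,j}[-j]
\end{equation*}
in the derived category of Hodge modules. Here $I_{S,j}$ is the intersection complex of a local system $L_{S,j}$ on an open subset of a subvariety $S \subset Z$. Write $\alpha = \sum \alpha_{S,j}$, where $0 \leq j \leq 4$ and $\alpha_{S,j} \in H^{4-j}(S,I_{S,j})_{\RR}$ is a real combination of Hodge classes.

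The stalk of $L_{Z,j}$ is $H^{j}(F,\QQ)$. In particular $I_{Z,0} = \QQ_{Z}$, and this summand contributes $f^{*}H^{4}(Z)$. It suffices to show that $\alpha = \alpha_{Z,0}$, because $\alpha = f^{*}\beta$ implies that $\beta = \delta^{-1}f_{*}(\alpha \cdot A^{e})$ is algebraic.

\smallskip
\emph{Step 1: $\alpha_{S,j} = 0$ for $j \geq 3$.} Let $C \subset Z$ be closed of dimension at most $1$. The pullback of $\alpha$ to a resolution of any component of $f^{-1}C$ is numerically trivial, hence cohomologically trivial. By \cite[Proposition 8.2.7]{deligne}, a class on $X$ with this property restricts to zero on $f^{-1}C$ itself. By proper base change, every $\alpha_{S,j}$ restricts to zero on every such $C$. For $j \geq 3$ we conclude by taking $C=S$ if $\dim S \leq 1$, and by (L) otherwise.

\smallskip
\emph{Step 2: $\alpha_{S,j} = 0$ for $S \neq Z$.} Let $i: S \to Z$ be the inclusion. Generically on $S$, the local system $L_{S,j}$ is a summand of $\mathcal{H}^{j}(i^{!}Rf_{*}\QQ_{X})$. This sheaf is associated to the local cohomology groups $H^{j}_{f^{-1}(S \cap U)}(f^{-1}U,\QQ)$ for $U \subset Z$ open in the classical topology. Since $X$ is smooth, these groups vanish for $j \leq 1$, and for $j=2$ they have a basis given by the divisorial components of $f^{-1}(S \cap U)$.

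So only $j=2$ remains, and $L_{S,2}$ has finite monodromy and Hodge type $(1,1)$. Up to a Tate twist, $I_{S,2}$ is therefore a summand of $R\pi_{*}\QQ$ for some generically finite $\pi: \widetilde{S} \to S$ with $\widetilde{S}$ smooth, projective, and possibly disconnected. This identifies $\alpha_{S,2}$ with a real combination of Hodge classes in $H^{2}(\widetilde{S})$, that is, with an $\RR$-divisor class. By Step 1 it restricts to zero on each $\pi^{-1}C$. So it has degree $0$ on every curve in $\widetilde{S}$, and it vanishes.

\smallskip
\emph{Step 3: $\alpha_{Z,2} = 0$.} Here we use that $\alpha$ is pseudo-effective, adapting an argument of \cite{djv} for curve classes. Let $\Sigma \subset Z$ be a very general linear section of dimension $2$. Then $Y = f^{-1}\Sigma$ is smooth and $\alpha|_{Y}$ is a limit of classes of effective $e$-cycles. A subsequence of these cycles converges weakly to a closed strongly positive current $T$ of class $\alpha|_{Y}$.

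By \eqref{vanish}, $T \wedge f^{*}\omega = 0$ for a K\"ahler form $\omega$ on $\Sigma$ of class $H$. By the Cauchy--Schwarz inequality, $T \wedge f^{*}d\chi = 0$ for every smooth function $\chi$ on $\Sigma$. So $(f^{*}\chi)\,T$ is closed. Cover $\Sigma$ by neighborhoods $U_{l}$ of finitely many points $z_{l}$ such that the inclusions $f^{-1}(z_{l}) \subset f^{-1}U_{l}$ induce isomorphisms on homology. A partition of unity writes $T$ as a sum of closed currents with compact support in the sets $f^{-1}U_{l}$. Hence the homology class of $T$ comes from $f^{-1}W$, where $W = \{ z_{l} \}$, and $\alpha$ restricts to zero on $f^{-1}(\Sigma \setminus W)$. Applying (C) and (L) with $r=2$ gives $\alpha_{Z,2} = 0$.

\smallskip
\emph{Step 4: $\alpha_{Z,1} = 0$.} If $H^{1}(F,\OO_{F}) = 0$ then $L_{Z,1} = 0$ and we are done. Suppose that $\alpha$ is movable. By \eqref{vanish} the pseudo-effective class $\alpha \cdot f^{*}H^{d-1}$ has degree zero, so it vanishes. For a movable class with this property, \cite[Theorem 6.11]{flfaces} gives a flattening with $Z'$ smooth and a class $\beta' \in N_{d-2}(Z')$ such that $\alpha = \phi_{*}f'^{*}\beta'$.

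Shrink $Z^{\circ}$ so that $\mu$ is an isomorphism over it. By Lemma \ref{span}, $\beta'$ is represented by a real cycle $\Gamma$ all of whose components meet $\mu^{-1}Z^{\circ}$. Then $\alpha - f^{*}\mu_{*}\Gamma$ is represented by a cycle lying over $W = \mu(\Supp(\Gamma)) \setminus Z^{\circ}$, which has codimension at least $3$ in $Z$. So $\alpha_{Z,1} \in H^{3}(Z,I_{Z,1})_{\RR}$ restricts to zero on $Z \setminus W$, and it vanishes by (C).
\end{proof}

\end{document}
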